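# Dynamical locality of the Maxwell field without the stress-energy tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster and Lang proved that the reduced free Maxwell field is dynamically local, both classically and after quantisation, and that the universal Maxwell field is not. Their proof differentiates the relative Cauchy evolution with respect to the metric and identifies the derivative with the stress-energy tensor. We prove the same statements without a formula for the relative Cauchy evolution, and without using even its continuity in the metric. A solution that is not scattered by a family of Kerr–Schild perturbations produces uncountably many pairwise orthogonal vectors in $L^2$. One of them must be zero, and this forces the solution to vanish.

## 1. Introduction

A locally covariant theory [4] localises observables in two ways. Kinematically, one applies the theory to a subregion. Dynamically, one asks which observables are unaffected by metric perturbations at spacelike separation from the subregion. Fewster and Verch [7] call a theory *dynamically local* if the two notions agree. They proved this property for the massive scalar field [8].

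**Previous results.** The theorem on the Maxwell field stated in Section 2 is due to Fewster and Lang [6]; see also Lang's thesis [11]. To my knowledge, theirs is the only method of proof in the literature. It has four stages.

1. A calculus of time-slice maps gives a formula for the relative Cauchy evolution.
2. This formula is expanded in a Born series and differentiated in the metric, following the analysis of the scalar field in [8, Appendix B].
3. Variation of the codifferential and integration by parts identify the derivative with the stress-energy tensor. Positivity of the energy density then controls supports.
4. The quantum case is obtained by verifying the four hypotheses of a general quantisation theorem [8, Theorem 5.3].

**What is new.** The contribution of this paper is a proof that needs none of these stages. Lemma 4 replaces the first three, using one pointwise algebraic identity, Stokes' theorem and the separability of $L^2$. Lemma 5, a dimension count, lets us treat the quantum case directly. The only analytic input is existence and uniqueness for the wave equation on a fixed spacetime. No result of [6] or [8] is assumed.

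**Borrowed ideas.** The cutoff in Lemma 2 goes back to Dimock [5] and is used in [8]. Lemma 1, the use of the Poincaré lemma in Lemma 3(b), and the topological obstruction in Section 6 come from [6]; we give short proofs of each. Passing from a quantum observable to its finite-dimensional support space, and playing that against locality, is an idea of [8]. The metrics in Lemma 4 have the form introduced by Kerr and Schild [10]. The orthogonality argument imitates the textbook proof that a symmetric operator on a separable Hilbert space has at most countably many eigenvalues.

## 2. Setting and statement

The definitions are those of [6].

### Spacetimes

A *spacetime* is an oriented, time-oriented, globally hyperbolic four-manifold $(M,g)$ of signature $(+,-,-,-)$. A *region* is a nonempty open causally convex subset. It is a spacetime in its own right. A morphism is an isometry onto a region that preserves both orientations, and we treat morphisms as inclusions. An inclusion $N\subset M$ is *Cauchy* if $N$ contains a Cauchy surface of $M$. We write $J=J^+\cup J^-$ and $K^\perp=M\setminus J(K)$.

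A *Cauchy ball* $B$ is a coordinate ball in a smooth spacelike Cauchy surface. Its Cauchy development $D(B)$ is a *diamond*. For a region $O$, let $\mathcal K(O)$ consist of the compact sets $K\subset O$ that are covered by finitely many causally disjoint diamonds $D(B_i)$ with $B_i\subset O$.

### Standard facts

We use three groups of textbook facts.

**(C) Causality** ([12, Chapter 14], [1, Appendix A.5], [2]). For compact $C$, the sets $J^\pm(C)$ are closed. The set $J^+(C)\cap J^-(C)$ is compact, and so is $J(C)\cap\Sigma$ for each Cauchy surface $\Sigma$. Every point lies on a smooth spacelike Cauchy surface, and such surfaces are acausal.

A spacetime deformation retracts onto each of its Cauchy surfaces. A Cauchy surface contained in a region is also a Cauchy surface of that region. A diamond $D(B)$ is a region with Cauchy surface $B$. Consequently, Cauchy inclusions are homotopy equivalences, and $D(B)\cap O$ is a contractible region whenever $O$ is a region containing $B$.

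**(W) The wave equation** ([1, Chapter 3]). Let $\Box=-(d\delta+\delta d)$, and let $\Omega^p_0$ denote the compactly supported smooth $p$-forms. A solution of $\Box\phi=0$ vanishes if its Cauchy data vanish on a smooth spacelike Cauchy surface. It also vanishes if it is supported in $J^+(C)$, or in $J^-(C)$, with $C$ compact. Each $\omega\in\Omega^p_0$ has solutions $G^\pm\omega$ of $\Box\phi=\omega$ supported in $J^\pm(\operatorname{supp}\omega)$. Put $G=G^+-G^-$.

By uniqueness, $G^\pm\Box=\mathrm{id}$ on $\Omega^p_0$, and $G^\pm$ commute with $d$ and $\delta$. Likewise $(G^\pm_M\omega)|_N=G^\pm_N\omega$ for a region $N$ and $\omega\in\Omega_0^p(N)$.

**(P) De Rham theory** ([3, Chapter I], [9, Chapter V]). De Rham cohomology is homotopy invariant. Poincaré duality gives $H^p(M)\cong H_c^{4-p}(M)^*$, and restriction to an open set is dual to extension by zero. In particular $H^2=H^2_c=H^3_c=0$ if every component of $M$ is contractible.

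### Dynamical locality

A *theory* $\mathcal A$ is a functor from spacetimes to presymplectic spaces or to unital $*$-algebras. It is *locally covariant* if all the maps $\mathcal A(N)\to\mathcal A(M)$ are injective. It obeys the *time-slice axiom* if they are isomorphisms for Cauchy inclusions.

For open $U\subset M$, let $\mathcal H(U)$ be the set of smooth symmetric tensors $h$, compactly supported in $U$, for which $M[h]=(M,g+h)$ is a spacetime with the original time-orientation outside $\operatorname{supp}h$. Put
$$M^\pm=M\setminus J^\mp(\operatorname{supp}h).$$
For both metrics, $M^\pm$ are regions containing smooth spacelike Cauchy surfaces [7, §§2.2, 3.4]. Given the time-slice axiom, the *relative Cauchy evolution* $\operatorname{rce}[h]$ is the composite of the isomorphisms
$$\mathcal A(M)\to\mathcal A(M^+)\to\mathcal A(M[h])\to\mathcal A(M^-)\to\mathcal A(M)$$
induced by the four inclusions. For compact $K\subset M$, put
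$$\mathcal A^\bullet(K)=\{a\in\mathcal A(M):\operatorname{rce}[h]a=a\ \text{ for all }h\in\mathcal H(K^\perp)\}.$$

For a region $O$, let $\mathcal A^{\rm kin}(O)$ be the image of $\mathcal A(O)$ in $\mathcal A(M)$. Let $\mathcal A^{\rm dyn}(O)$ be the subspace, or unital $*$-subalgebra, generated by the $\mathcal A^\bullet(K)$ with $K\in\mathcal K(O)$. A locally covariant theory obeying the time-slice axiom is *dynamically local* if $\mathcal A^{\rm kin}(O)=\mathcal A^{\rm dyn}(O)$ for all $M$ and $O$. In our categories, this is exactly the equivalence of subobjects required in [6, 7].

### The Maxwell theories

Forms take values in $\mathbb R$ or $\mathbb C$. In the complex case all spaces carry complex conjugation. Let $\Omega^2_{0,d}$ and $\Omega^2_{0,\delta}$ be the closed and the coclosed elements of $\Omega^2_0$. The *reduced* and *universal* theories are
$$\mathcal F(M)=\Omega^2_0\big/(\Omega^2_{0,d}+\Omega^2_{0,\delta}),\qquad \mathcal F_u(M)=\Omega^2_0\big/(d\Omega^1_0+\delta\Omega^3_0).$$
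Both carry the form $\sigma([\omega],[\eta])=-\int_M G\delta\omega\wedge *\delta\eta$. Inclusions act by extension by zero.

For a complex presymplectic space $V$, the field algebra $\mathcal Q(V)$ is the vector space $\bigoplus_{n\ge0}V^{\odot n}$, with the involution induced by conjugation and the product
$$v^{\odot m}\cdot w^{\odot n}=\sum_{r=0}^{\min(m,n)} r!\binom mr\binom nr\Big(\frac{i\sigma(v,w)}2\Big)^r\,v^{\odot(m-r)}\odot w^{\odot(n-r)}.$$
On morphisms, $\mathcal Q(f)=\bigoplus_n f^{\odot n}$.

For any linear subspace $W\subset V$, write $\mathcal Q(W)=\bigoplus_n W^{\odot n}$. This is the unital subalgebra generated by $W$. Indeed, by polarisation it is spanned by the powers $w^{\odot n}=w^n$ with $w\in W$, and the formula shows that it is closed under products.

> **Theorem** (Fewster–Lang).
>
> **(A)** The real and complex reduced theories $\mathcal F$, and the quantised theory $\mathcal Q\circ\mathcal F$, are locally covariant, obey the time-slice axiom, and are dynamically local.
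>
> **(B)** The universal theories $\mathcal F_u$ and $\mathcal Q\circ\mathcal F_u$ obey the time-slice axiom but are not locally covariant. If $H^2(M)\ne0$, their kinematic and dynamical subobjects differ for every contractible region $O\subset M$.

## 3. The reduced theory as a space of solutions

Define on $\Omega^2_0(M)$ the operator
$$E=Gd\delta=-G\delta d.$$
The two expressions agree because $G\Box=0$. They show that $F=E\omega$ solves Maxwell's equations $dF=0=d{*F}$, and hence $\Box F=0$.

**Lemma 1.** $\ker E=\Omega^2_{0,d}\oplus\Omega^2_{0,\delta}$.

*Proof.* Closed and coclosed forms clearly lie in $\ker E$. If $E\omega=0$, then
$$\alpha=G^+d\delta\omega=G^-d\delta\omega,\qquad \beta=G^+\delta d\omega=G^-\delta d\omega$$
have compact support. The form $\alpha$ is closed, $\beta$ is coclosed, and $\omega=G^+\Box\omega=-\alpha-\beta$. The sum is direct because $\Box$ is injective on $\Omega^2_0$. ∎

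We therefore identify $\mathcal F(M)$ with the solution space $V(M)=E\Omega^2_0(M)$. An inclusion $N\subset M$ acts by $E_N\omega\mapsto E_M\omega$. By (W), restriction to $N$ is a left inverse of this map, so $\mathcal F$ is locally covariant. For compact $K$, put
$$V_K=\{F\in V(M):\operatorname{supp}F\subset J(K)\}.$$

**Lemma 2.** Let $K$ be a compact subset of a region $N$. Suppose $\Box\phi=0$ and $\operatorname{supp}\phi\subset J(K)$. Then $\phi=G\Box\psi$ for a form $\psi$ which, outside a compact subset of $N$, is locally equal to $\phi$ or to $0$.

*Proof.* Choose an open set $P\supset J^+(K)\cap J^-(K)$ with compact closure $\overline P\subset N$. The closed sets $J^+(K)\setminus P$ and $J^-(K)\setminus P$ are disjoint. Take a smooth function $\chi$ equal to $1$ near the first and to $0$ near the second, and put $\psi=\chi\phi$.

Outside $\overline P$, the form $\psi$ is locally $\phi$ or $0$, so $\Box\psi$ has compact support. Also $\psi$ is supported in $J^+(\overline P)$, and $\psi-\phi$ in $J^-(\overline P)$. By (W), $\psi=G^+\Box\psi$ and $\psi-\phi=G^-\Box\psi$. Subtract. ∎

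**Lemma 3.**

(a) If $N\subset M$ is Cauchy, then $\Omega^2_0(M)=\Omega^2_0(N)+\Box\Omega^2_0(M)$.

(b) For every region $O$, we have $\mathcal F^{\rm kin}(O)=\sum_{K\in\mathcal K(O)}V_K$.

*Proof.* (a) Let $\omega\in\Omega_0^2(M)$, let $\Sigma\subset N$ be a Cauchy surface of $M$, and put $K=J(\operatorname{supp}\omega)\cap\Sigma$. Every inextendible causal curve through $\operatorname{supp}\omega$ meets $K$, so $\operatorname{supp}G\omega\subset J(K)$. Lemma 2 gives $\omega'\in\Omega^2_0(N)$ with $G\omega'=G\omega$. Then $\gamma=G^+(\omega-\omega')=G^-(\omega-\omega')$ has compact support, and $\omega=\omega'+\Box\gamma$.

(b) Diamonds with bases in $O$ cover $O$. A partition of unity therefore writes any $\omega\in\Omega^2_0(O)$ as a finite sum of forms $\omega_i$ with supports $K_i\in\mathcal K(O)$. Since $E\omega_i\in V_{K_i}$, this proves one inclusion.

Conversely, let $F\in V_K$, where $K\in\mathcal K(O)$ is covered by causally disjoint diamonds $D(B_i)$ with $B_i\subset O$. The region $N=\bigcup_i(D(B_i)\cap O)$ contains $K$ and has contractible components, so $H^3_c(N)=0$. Write $F=G\Box\psi$ as in Lemma 2. Since $F$ solves Maxwell's equations, the closed 3-forms $d\psi$ and $d{*\psi}$ have compact support in $N$. Hence $d\psi=d\alpha$ and $\delta\psi=\delta\beta$ for some $\alpha,\beta\in\Omega^2_0(N)$. Thus
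$$F=-G\delta d\alpha-Gd\delta\beta=E(\alpha-\beta)\in\mathcal F^{\rm kin}(O).\qquad ∎$$

Since $E\Box=0$, part (a) shows that the injection $V(N)\to V(M)$ is onto for Cauchy inclusions. So $\mathcal F$ obeys the time-slice axiom, and the inverse maps are restrictions.

Write $R_h$ for the relative Cauchy evolution on $V(M)$. By its definition, each $F\in V(M)$ determines a solution $F_h$ of Maxwell's equations for $g+h$ with
$$F_h=F\ \text{ on }M^+,\qquad F_h=R_hF\ \text{ on }M^-.\tag{1}$$
We need three consequences. Put $S=\operatorname{supp}h$.

- **(R1)** $R_hF-F$ is supported in $J(S)$.
- **(R2)** If $R_hF=F$, then $F_h-F$ is supported in the compact set $J^+(S)\cap J^-(S)$.
- **(R3)** If $F$ vanishes on $S$, then $R_hF=F$.

The first two are immediate from (1). In (R3), the Hodge dual of $F$ is the same for both metrics, so $F$ also solves Maxwell's equations for $g+h$. Uniqueness in (W), together with (1), gives first $F_h=F$ and then $R_hF=F$.

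## 4. A solution that is never scattered vanishes

**Lemma 4.** Let $U\subset M$ be open and $F\in V(M)$. If $R_hF=F$ for all $h\in\mathcal H(U)$, then $F=0$ on $U$.

*Proof.* Each $R_h$ commutes with conjugation, so we may assume that $F$ is real. Fix $p\in U$, a diamond $D\ni p$, and an orthonormal frame $e_0,\dots,e_3$ near $p$ with $e_0$ timelike. Take a real function $f\in C_0^\infty(U\cap D)$, supported in the domain of the frame, with $f(p)=1$. Put
$$L=f\,(e_0+e_1),\qquad \ell=g(L,\cdot),\qquad g_s=g-s\,\ell\otimes\ell\quad(s>0).$$
For a real 2-form $\alpha$, put
$$u(\alpha)=\big(\alpha(L,e_2),\,\alpha(L,e_3)\big)\in C_0^\infty(M;\mathbb R^2).$$

*Step 1: the metrics.* Since $\ell(L)=0$, we have $g_s(v,w)=g(Tv,Tw)$, where $Tv=v-\frac s2\ell(v)L$ has determinant one. So $g_s$ is Lorentzian and has the same volume form as $g$.

Moreover $g_s(v,v)\le g(v,v)$, so every $g_s$-timelike vector is $g$-timelike. Hence $g_s$ inherits the time-orientation and the Cauchy surfaces of $g$. Thus $h_s=g_s-g$ belongs to $\mathcal H(U)$ for every $s>0$.

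The inverse metric is $g_s^{ab}=g^{ab}+sL^aL^b$. Substituting it into $\alpha\wedge *_s\beta=\frac12g_s^{ac}g_s^{bd}\alpha_{ab}\beta_{cd}\,\mathrm{vol}$ gives the exact identity
$$\alpha\wedge *_s\beta=\alpha\wedge *\beta-s\,u(\alpha)\cdot u(\beta)\,\mathrm{vol}.\tag{2}$$
Indeed, the $s^2$ term vanishes by antisymmetry, and the coefficient of $s$ is $g^{-1}(i_L\alpha,i_L\beta)$. Both $i_L\alpha$ and $i_L\beta$ annihilate $e_0+e_1$. The contributions of $e_0$ and $e_1$ therefore cancel, leaving $-u(\alpha)\cdot u(\beta)$.

*Step 2: orthogonality.* Write $F_s=F_{h_s}$. The forms $F_s$ and $*_sF_s$ are closed. By (R2), they equal $F$ and $*F$ outside the compact set
$$C=J^+(\operatorname{supp}f)\cap J^-(\operatorname{supp}f)\subset D.$$
For $s,t>0$, identity (2) and the symmetry of $\alpha\wedge*\beta$ give
$$\begin{aligned}(s-t)\,u(F_s)\cdot u(F_t)\,\mathrm{vol}&=F_s\wedge *_tF_t-F_t\wedge *_sF_s\\&=(F_s-F_t)\wedge *_tF_t+F_t\wedge(*_tF_t-*_sF_s).\end{aligned}$$
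Each term in the last line is a product of two closed forms. One factor is supported in $C$, and the other is exact on the contractible set $D$. By Stokes' theorem, both terms integrate to zero. Hence
$$\int_M u(F_s)\cdot u(F_t)\,\mathrm{vol}=0\qquad\text{whenever }s\ne t.$$

*Step 3: separability.* An orthogonal family in the separable Hilbert space $L^2(M;\mathbb R^2)$ has at most countably many nonzero members. So $u(F_s)=0$ for some $s>0$.

For this $s$, identity (2) gives $*_sF_s=*F_s$. Thus $F_s$ solves Maxwell's equations for the *unperturbed* metric. Since $F_s-F$ has compact support, (W) gives $F_s=F$. Therefore $u(F)=0$.

In particular $F(e_0+e_1,e_2)=0$ at $p$. The frame was arbitrary. Replacing $e_1$ by $-e_1$ gives $F(e_0,e_2)=F(e_1,e_2)=0$ at $p$. Permuting $e_1,e_2,e_3$ now gives $F(p)=0$. ∎

The next lemma extends this from fixed vectors to finite-dimensional invariant subspaces.

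**Lemma 5.** Let $U\subset M$ be open. Let $W\subset V(M)$ be a finite-dimensional subspace with $R_hW\subset W$ for all $h\in\mathcal H(U)$. Then every element of $W$ vanishes on $U$.

*Proof.* Fix $p\in U$. Among the open sets $N$ with $p\in N\subset U$, choose one that minimises the dimension of
$$W_N=\{F\in W:\operatorname{supp}F\subset J(N)\}.$$
We claim that $W_N=0$. If $x\notin J(p)$, then $N'=N\setminus J(x)$ is again an open neighbourhood of $p$, and $x\notin J(N')$. By minimality $W_N=W_{N'}$, so every $F\in W_N$ vanishes at $x$.

Thus $F$ vanishes on the open set $M\setminus J(p)$. The closure of this set contains a smooth spacelike Cauchy surface through $p$. By continuity the Cauchy data of $F$ vanish there, so $F=0$. This proves the claim.

For $F\in W$ and $h\in\mathcal H(N)$, invariance and (R1) give $R_hF-F\in W_N=0$. Lemma 4 yields $F(p)=0$. ∎

## 5. Proof of part (A)

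**The classical theory.** Local covariance and the time-slice axiom were proved in Section 3. For every compact $K$, Lemma 4 with $U=K^\perp$ and (R3) give
$$\mathcal F^\bullet(K)=V_K.$$
Lemma 3(b) now says that $\mathcal F^{\rm kin}(O)=\mathcal F^{\rm dyn}(O)$.

**The quantum theory.** Put $\mathfrak F=\mathcal Q\circ\mathcal F$. The functor $\mathcal Q$ preserves injections and isomorphisms. So $\mathfrak F$ is locally covariant and obeys the time-slice axiom, and its relative Cauchy evolution is $\mathcal Q(R_h)$. We claim that
$$\mathfrak F^\bullet(K)=\mathcal Q(V_K).\tag{3}$$
The inclusion $\supset$ follows from (R3).

For the converse, note that $\mathcal Q(W)\cap\mathcal Q(W')=\mathcal Q(W\cap W')$ for subspaces $W,W'\subset V(M)$. To see this, expand in monomials in a basis of $V(M)$ that contains bases of $W$, $W'$ and $W\cap W'$. Each $a\in\mathfrak F(M)$ involves only finitely many vectors. Hence there is a smallest subspace $W$ with $a\in\mathcal Q(W)$, and it is finite-dimensional.

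Suppose $a\in\mathfrak F^\bullet(K)$ and $h\in\mathcal H(K^\perp)$. Then $a=\mathcal Q(R_h)a\in\mathcal Q(R_hW)$. So $W\subset R_hW$, and equality holds by dimension. Lemma 5 gives $W\subset V_K$, which proves (3).

By (3), $\mathfrak F^{\rm dyn}(O)$ is the unital algebra generated by the conjugation-invariant spaces $V_K$ with $K\in\mathcal K(O)$. Lemma 3(b) therefore gives
$$\mathfrak F^{\rm dyn}(O)=\mathcal Q\Big(\sum_{K\in\mathcal K(O)}V_K\Big)=\mathcal Q\big(\mathcal F^{\rm kin}(O)\big)=\mathfrak F^{\rm kin}(O).\qquad ∎$$

## 6. Proof of part (B)

By (C) and (P), every Cauchy inclusion $N\subset M$ induces an isomorphism
$$H^2_c(N)\cong H^2_c(M).\tag{4}$$

**Time-slice axiom.** The map $\mathcal F_u(N)\to\mathcal F_u(M)$ is onto by Lemma 3(a). For injectivity, suppose $\omega\in\Omega^2_0(N)$ equals $d\theta+\delta\eta$ with $\theta,\eta$ compactly supported in $M$. Then $E_N\omega=0$, so Lemma 1 gives $\omega=\alpha+\beta$ with $\alpha\in\Omega^2_{0,d}(N)$ and $\beta\in\Omega^2_{0,\delta}(N)$.

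Directness of the sum on $M$ gives $\alpha=d\theta$ and $\beta=\delta\eta$. By (4), both $\alpha$ and $*\beta$ lie in $d\Omega^1_0(N)$. Hence $[\omega]=0$ in $\mathcal F_u(N)$.

**Failure of dynamical locality.** Suppose $H^2(M)\neq0$. By (P), there is a closed $\omega\in\Omega^2_0(M)$ that is not in $d\Omega^1_0(M)$. Directness in Lemma 1 shows that $[\omega]\ne0$ in $\mathcal F_u(M)$.

For any $h\in\mathcal H(M)$, (4) provides $\omega^\pm\in\Omega^2_0(M^\pm)$ with $\omega^\pm-\omega\in d\Omega^1_0(M)$. This relation does not involve the metric, so $[\omega^+]=[\omega]=[\omega^-]$ in both $\mathcal F_u(M)$ and $\mathcal F_u(M[h])$. Thus every relative Cauchy evolution fixes $[\omega]$, and $[\omega]\in\mathcal F_u^{\rm dyn}(O)$ for every region $O$.

Now let $O$ be contractible, and suppose $[\omega]=[\omega']$ with $\omega'\in\Omega^2_0(O)$. Then $E_O\omega'=(E_M\omega)|_O=0$. Lemma 1 and $H^2_c(O)=0$ give $[\omega']=0$, a contradiction. So $[\omega]\notin\mathcal F_u^{\rm kin}(O)$.

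**Failure of local covariance.** Take the region $M=\{(t,\mathbf x):|t|<|\mathbf x|\}\cong\mathbb R^2\times S^2$ of Minkowski space. The nonzero class $[\omega]$ above maps to zero in $\mathcal F_u(\mathbb R^4)$, because $H^2_c(\mathbb R^4)=0$.

**The quantum theory.** The functor $\mathcal Q$ preserves isomorphisms, which gives the time-slice axiom. Each $\mathcal Q(f)$ preserves degree and equals $f$ in degree one. So the degree-one element $[\omega]$ exhibits both failures for $\mathcal Q\circ\mathcal F_u$. ∎

**Remark (vector potentials).** The theorem is invariant under natural isomorphism, so it holds for every equivalent description in terms of the vector potential. For example, $\delta$ identifies $\mathcal F(M)$ with $\delta\Omega^2_0/\delta\Omega^2_{0,d}$. The space $\delta\Omega^2_0/\delta d\Omega^1_0$, also considered in [6], is identified by $\delta$ with $\Omega^2_0/(d\Omega^1_0+\Omega^2_{0,\delta})$. Part (B) holds for this quotient too, by the same proof; one simply no longer needs $\beta$ to be coexact.
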